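\documentclass[11pt,envcountsect]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}

\def\OPT{\mathrm{OPT}}
\def\diam{\mathop{\mathrm{diam}}}
\def\capa{\mathop{\mathrm{cap}}}
\def\rk{\mathrm{rk}}
\newcommand{\runin}[1]{\smallskip\noindent{\bf #1}}

\title{Deterministic Strategyproof Facility Assignment\\ with a Subexponential Approximation Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study metric facility assignment, in which $n$ facilities stand at known points of a metric space, $n$ strategic agents report their locations, and a mechanism without payments gives each agent a facility of her own. Each agent wants a nearby facility, and the designer wants the total distance to be small. The best approximation ratio in the literature for a deterministic strategyproof mechanism is the ratio $2^n-1$ of Serial Dictatorship.

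We show that an exponential ratio is not necessary. We construct a deterministic strategyproof mechanism with ratio $2^{O(n^{4/5})}$ in every metric space, using no extra capacity. The same bound holds if the agents only rank the facilities and the mechanism knows the distances between facilities.

The mechanism serves the agents in blocks. Inside a block, the options of each agent depend on the reports of all the others, and are coordinated by a hat-guessing strategy. This interrupts the chains of displaced agents that make sequential mechanisms expensive.
\end{abstract}

\section{Introduction}

We study \emph{metric facility assignment}, the problem of matching $n$ strategic agents to $n$ facilities whose positions in a metric space are fixed and public. It models, for instance, the assignment of children to school places or of drivers to parking spots \cite{CFFHT24}. Each agent knows her own location, and her cost is her distance to the facility she receives. A \emph{mechanism} collects the locations and returns a matching, with the aim of keeping the \emph{social cost}, the sum of the agents' costs, close to the minimum. No payments are allowed, and we require the mechanism to be \emph{strategyproof}: a false report never gets an agent a closer facility.

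\runin{Previous Work.}
Caragiannis et al.~\cite{CFFHT24} introduced the problem and analyzed {\sc Serial Dictatorship}, in which the agents take their nearest free facility in a fixed order. Its approximation ratio is exactly $2^n-1$, as is known from the analysis of greedy online matching \cite{KP93}. The bad instance is a cascade on the line. The facilities are at $-\varepsilon,2,4,\ldots,2^{n-1}$ and the agents are at $1,2,\ldots,2^{n-1}$. Each agent takes the facility of the next one, and the last agent has to travel back to $-\varepsilon$. Caragiannis et al.\ also showed that a random order reduces the ratio to at most $n$, and that doubling the capacities makes it logarithmic.

Most later work concerns the \emph{ordinal} model, where the mechanism sees only the agents' rankings and knows no distances (see \cite[Open Problem~2]{AFSV21}). In that model, Anari, Charikar, and Ramakrishnan \cite{ACR23} extended the lower bound of $2^n-1$ to a class of mechanisms that includes Deferred Acceptance with any fixed priorities. They asked whether {\sc Serial Dictatorship} is the best deterministic strategyproof mechanism, and Hastings and Ramakrishnan \cite{HR25} raised the corresponding question for the maximum cost. Recently, Charikar et al.~\cite{CHHHR26} proved the lower bound of $2^n-1$ for every deterministic ordinal mechanism that is strategyproof and Pareto optimal. To our knowledge, no published deterministic strategyproof mechanism improves on $2^n-1$, whether or not the positions of the facilities are known.

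\runin{Motivation and Contribution.}
Randomization, extra capacity, and giving up strategyproofness each bring the ratio down to a polynomial or less. It is therefore natural to ask whether determinism and strategyproofness together force it to be exponential. For facility assignment, the answer is no. We give a deterministic strategyproof mechanism with ratio $2^{O(n^{4/5})}$ in every metric space (Theorem~\ref{thm:main}). It has a version that elicits only rankings (Corollary~\ref{cor:ordinal}). Both versions use the distances between facilities, so the question for the ordinal model with no known distances remains open.

To stop a cascade, an agent who has lost her facility must be kept from taking the facility of an agent further out. Giving priority to whoever stands at a facility does not work, because the displaced agent can claim to stand there. Instead, we remove from her options a whole ball of facilities around the source of the cascade, and leave her a single reserve facility inside the ball. The ball is chosen from the reports of the \emph{other} agents. The difficulty lies at its boundary, where several agents may prefer the same vacant facility outside the ball to their reserves. We show that one can always either place the boundary where nothing is vacant, or give different agents different balls so that at most one agent stands at each boundary. The second case is a hat-guessing game.

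The mechanism makes no attempt at Pareto optimality, and the report of one agent can change the outcome of the others without changing her own. We make no claim about its running time.

\runin{Other Related Work.}
Without strategyproofness, ratio $3$ is achievable from rankings and the distances between facilities \cite{AZ21}, and from rankings alone on the line \cite{FGLRV25}. Other kinds of partial information are studied in \cite{GKRSV26}. For general metrics and rankings alone, the best known ratio is $O(n^{\log_4 3})$, and randomized mechanisms that are truthful in expectation have ratio $2^{\Omega(\sqrt{\log n})}$ \cite{CHHHR26}. Hat-guessing games were used by Aggarwal et al.~\cite{AFGHIS11} to derandomize digital-goods auctions, and our Proposition~\ref{prop:hats} is a version of their flow argument. In those auctions the offers to different bidders cannot conflict. Most of our work goes into making sure that no two agents choose the same facility.

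\section{Notation, Definitions, and Preliminaries}
\label{s:prelim}

\runin{Instances.}
There are $n\geq 2$ facilities in a metric space $(X,d)$, and at most $n$ agents, ordered by their indices. Facilities may share a location, so a facility of capacity $c$ counts as $c$ facilities. Agent $i$ has a location $x_i\in X$ and a strict ranking of the facilities by nondecreasing distance from $x_i$. The ranking only breaks ties, and may be fixed in advance or be part of her report. Her \emph{favorite} in a set is its highest ranked member. The cost of a matching is the sum of the distances of the matched pairs, and $\OPT$ is the least cost of matching all agents. A mechanism has \emph{approximation ratio} $\alpha$ if its cost is at most $\alpha\,\OPT$ on every instance. Distances between sets are infima, and the distance to the empty set is infinite. Throughout, we let
\[ w=\lceil n^{1/5}\rceil \qquad\mbox{and}\qquad k=w^4 , \]
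so that $n\leq wk$. All constants in $O(\cdot)$ are absolute.

\runin{Menus.}
A \emph{menu}, or option set \cite{BP90}, of agent $i$ is a nonempty set $M_i$ of facilities that does not depend on her own report. Her \emph{pick} $p_i$ is her favorite in $M_i$. If the picks are distinct on every instance, then giving each agent her pick is a strategyproof mechanism. Option sets are often combined with well-separated instances, in which a gap between scales lets one treat a group of agents in isolation (see \cite{FT14}). The satellites defined next play this role here.

\runin{Layouts.}
Let $F$ be the set of facilities that are still free. A \emph{layout} of scale $r$ is a finite family of disjoint subsets of $X$, called \emph{cells}, that covers $F$. The capacity $\capa(C)$ is the number of free facilities in $C$. A cell is deleted as soon as its capacity is zero. Each cell is labeled as a \emph{core} or a \emph{satellite}, and
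\[ \diam(C)\leq r \ \mbox{ for a core},\qquad 2\diam(C)<d(C,F\setminus C)\ \mbox{ for a satellite}. \]
We require $r>0$ if there is a core. An agent in a satellite prefers each of its free facilities to every other free facility. Satellites remain satellites when $F$ shrinks.

A set of agents \emph{fits} if each of them lies in a cell and each cell $C$ holds at most $\capa(C)$ of them. Subsets of a fitting set fit. A fitting set still fits after we \emph{fuse} some cells, that is, replace them by their union.

\runin{Heights.}
In each core we fix a \emph{center}, which is the location of one of its free facilities. Let $K$ be the set of centers, and let $\rho_t=5^{t+1}r$. The \emph{height} of a cell $C$ with respect to a center $z$ is the least integer $t\geq 0$ with $d(z,C)<\rho_t$. Agents and facilities have the height of their cell, and the words above and below refer to heights.

A cell of height at most $t$ has diameter at most $\rho_t/2$, whether it is a core or a satellite. So all its points are within $1.5\rho_t$ of $z$. It follows that if $x$ and $f$ have height at most $t$, and $g$ has height at least $t+2$, then
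\begin{equation}\label{eq:height}
 d(x,f)\leq 3\rho_t<3.5\rho_t\leq d(x,g).
\end{equation}

\runin{Rings, Bands, and Windows.}
For $s\geq0$, \emph{ring} $s$ of a center $z$ consists of the cells of heights $2s$ and $2s+1$. The rings from ring $w^2$ upwards are grouped into consecutive \emph{bands} of $2w$ rings each. A band is \emph{sparse} if it contains fewer than $w^2$ free facilities. The lowest $w^2+1$ sparse bands of $z$ are \emph{active}.

Let $H$ be the least odd integer that exceeds all heights spanned by the active bands of all centers. The \emph{window} of $z$ consists of the cells of height at most $H$ with respect to $z$. Suppose that the center determining $H$ has $e$ non-sparse bands below its highest active band. Then $e\leq n/w^2\leq w^3$, and
\begin{equation}\label{eq:H}
 H=O(w^3+we)=O(w^4).
\end{equation}
A layout is \emph{prepared} if it has at most $w$ cores and satisfies the following two conditions.
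\begin{itemize}
\item[(P1)] For each center, every ring up to height $H+8k+4w$ contains a cell.
\item[(P2)] No two windows share a cell.
\end{itemize}
We let $\Lambda=5\rho_{H+8k+4w}$. A layout without cores is prepared, has no windows, and has $\Lambda=0$.

\subsection{Useful Properties}

The first two propositions are standard facts about greedy matching (see \cite{KP93,CFFHT24} for the first).

\begin{proposition}\label{prop:residual}
Suppose that a set of agents can be matched into $F$ at cost $c$, and that some of them have been assigned facilities of $F$ at total cost $D$. Then the others can be matched to the unassigned facilities of $F$ at cost at most $c+D$. In particular, {\sc Serial Dictatorship} on $s$ agents costs at most $(2^s-1)c$.
\end{proposition}

\begin{proof}
From each unassigned agent, follow alternately the edges of the matching and of the assignment. The resulting paths are disjoint and end at unassigned facilities, so the triangle inequality gives the first claim. Hence the next agent in {\sc Serial Dictatorship} pays at most $c+D$, and $c+D$ at most doubles in each step.
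\qed\end{proof}

\begin{proposition}\label{prop:delete}
If one agent is deleted from a run of {\sc Serial Dictatorship}, then the set available to any other agent at her turn is her original set together with at most one more facility.
\end{proposition}

\begin{proof}
Nothing changes before the turn of the deleted agent, and just after it there is one extra facility. Each later agent takes either the extra facility or her original choice. In both cases the two sets again differ by one facility.
\qed\end{proof}

Call a vector with entries in $\{0,1,\ldots,w\}$ \emph{light} if each nonzero value occurs fewer than $w$ times. We write $v_{-i}$ for the vector $v$ without its $i$-th entry.

\begin{proposition}\label{prop:hats}
For every $s$, there are functions $\gamma_1,\ldots,\gamma_s$ from light vectors of length $s-1$ to $\{1,\ldots,w\}$ with the following property. For every $v\in\{0,\ldots,w\}^s$ and every $g\geq1$, at most one index $i$ with $v_{-i}$ light satisfies $\gamma_i(v_{-i})=v_i=g$.
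\end{proposition}

\begin{proof}
Form a bipartite graph with the pairs $(i,u)$, $u$ light, on the left and the pairs $(v,g)$, $g\geq1$, on the right. Join $(i,u)$ to $(v,g)$ if $v_{-i}=u$ and $v_i=g$. Every left vertex has degree $w$. A right vertex has degree at most $w$, because it is isolated if $g$ occurs more than $w$ times in $v$. By Hall's theorem, some matching covers the left side. Set $\gamma_i(u)=g$ if $(i,u)$ is matched to $(v,g)$.
\qed\end{proof}

\begin{proposition}\label{prop:layout}
For every $F$ and $D\geq0$, there is a layout of scale $r\leq 4n\cdot7^{2n/w}D$ with at most $w$ cores, in which all cells have diameter at most $r$, and in which every set of agents that can be matched into $F$ at cost at most $2D$ fits.
\end{proposition}

\begin{proof}
Join two free facilities if they are within distance $4D$. Take as cells the closed $2D$-neighborhoods of the connected components. They are disjoint, have diameter at most $r=4nD$, and have the stated fitting property. Label a cell as a satellite if it satisfies the satellite inequality, and as a core otherwise. For $D=0$ there are no cores.

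While there are more than $w$ cores, do the following. Each core is within distance $2r$ of another cell, and we join it to one such cell by an edge. A minimal subset of these edges that touches every core is a disjoint union of stars. Fuse each star, replace $r$ by $7r$, and relabel the cells. All diameters remain at most $r$, and the number of cells drops by more than $w/2$. So there are at most $2n/w$ rounds.
\qed\end{proof}

\section{A Subexponential Mechanism: Outline}
\label{s:outline}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every metric space and every placement of $n$ facilities in it, there is a deterministic strategyproof mechanism with approximation ratio $2^{O(n^{4/5})}$.
\end{theorem}

The same bound holds for the maximum cost, which is within a factor $n$ of the social cost. It also holds when agents report only rankings. The reduction is a variant of the projection of agents onto their top choices in \cite{AZ21}.

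\begin{corollary}\label{cor:ordinal}
There is a deterministic strategyproof mechanism with approximation ratio $2^{O(n^{4/5})}$ that uses only the agents' rankings and the distances between facilities.
\end{corollary}

\begin{proof}
Let $X'$ be the set of functions $\varphi$ on the facilities with $|\varphi(f)-\varphi(g)|\leq d(f,g)\leq\varphi(f)+\varphi(g)$ for all $f,g$, under the supremum metric. This is Kat\v{e}tov's extension of the facility metric \cite{Kat88}. Facility $f$ embeds as $d(f,\cdot)$, and its distance to $\varphi$ is $\varphi(f)$.

For each ranking, fix a $\varphi\in X'$ that is nondecreasing along the ranking and has the least value at its top choice. This is a feasible and bounded linear program, since large constant functions qualify. Run the mechanism of Theorem~\ref{thm:main} in $X'$ on these points, breaking ties by the reported rankings. As the proof of the theorem shows, each agent gets her favorite from a menu. So the mechanism is strategyproof.

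Let agent $i$ have top choice $f_i$ and representative $\varphi_i$. The function $d(x_i,\cdot)$ is feasible for her program, so $\varphi_i(f_i)\leq d(x_i,f_i)$. Hence $|\varphi_i(f)-d(x_i,f)|\leq2d(x_i,f_i)$ for every $f$. The two costs of any matching thus differ by at most $2\,\OPT$, and a ratio of $\alpha$ becomes at most $3\alpha+2$.
\qed\end{proof}

The mechanism serves the agents in consecutive \emph{blocks} of $k$ agents, the last of which may be smaller. The main step is to construct menus for one block.

\begin{theorem}\label{thm:block}
Fix a prepared layout and a block of at most $\min\{k,|F|\}$ agents. There are menus $M_i\subseteq F$, each depending only on the layout and on the reports of the other agents of the block, such that:
\begin{itemize}
\item[(a)] The picks are always distinct.
\item[(b)] If the block fits, every agent in a window picks a facility of that window, and every other agent picks a facility of her own cell.
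\item[(c)] The total cost of the picks is always at most $2^{O(k)}(\Lambda+c)$, where $c$ is the least cost of matching the block into $F$.
\end{itemize}
\end{theorem}

Part (b) says that a cascade cannot leave a window. After a block that fits, we fuse each window into a core. The scale then grows by a factor of $2^{O(w^3)}$ on average, while $k=w^4$ agents have been served. With at most $w$ blocks, the total growth is $2^{O(w^4)}$. A block that does not fit may be much more expensive. However, it can occur only if $\OPT$ exceeds the cost that had been incurred when the layout was first built, so these losses do not compound.

Section~\ref{s:fit} constructs the menu of an agent when the rest of her block fits. Section~\ref{s:block} constructs the remaining menus and proves Theorem~\ref{thm:block}. Section~\ref{s:main} derives Theorem~\ref{thm:main}.

\section{Menus When the Other Agents Fit}
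\label{s:fit}

In this section and the next, we fix a prepared layout and a block. The word agent refers to the block, whose members are numbered $1,2,\ldots$, and the word facility refers to $F$. The \emph{view} of agent $i$ is the set of the other agents, with their reports.

Agents and facilities that lie in no window are called \emph{outer}. This includes agents who lie in no cell. Every cell outside the windows is a satellite. By (P2), so is every cell of a window other than its own core.

The \emph{reference run} is {\sc Serial Dictatorship} among the outer agents on the outer facilities. (If there is a core, Lemma~\ref{l:private} below provides at least $4k$ outer facilities.) For any agent $i$, let $A_i$ be the set of outer facilities that this run does not give to agents before $i$. If $i$ is outer, let $h_i$ be her favorite in $A_i$, and let $\ell_i=d(x_i,h_i)$. Otherwise, let $\ell_i=0$. By induction on $i$, the satellite property gives the following.
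\begin{equation}\label{eq:own}
\mbox{If agents $1,\ldots,i$ fit and $i$ is outer, then $h_i$ lies in her own cell.}
\end{equation}
If there is no core, the menus $M_i=A_i$ satisfy Theorem~\ref{thm:block}, by (\ref{eq:own}) and Proposition~\ref{prop:residual}. From now on we assume that there is a core.

\subsection{The Offers of a Window}

Suppose that the view of $i$ fits. Her menu consists of $A_i$ and of the \emph{offers} of all windows. We describe the offers of the window of one center $z$, and measure heights from $z$.

For an active band $B$, let $P(B)$ be the set of facilities below $B$. By (P1), $|P(B)|\geq w^2$. We call the lowest ring of $B$ its \emph{porch}, and fix a facility $f_B$ in it. Since $B$ is sparse, at most $w-1$ of its rings contain $w$ or more facilities. So we can fix $w$ rings of $B$, other than the porch, with fewer than $w$ facilities each. We call them the \emph{gates} $1,\ldots,w$ of $B$.

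\runin{The Band of an Agent.}
An active band $B$ is \emph{full} for $i$ if each of its cells $C$ holds $\capa(C)$ agents other than $i$. It is \emph{roomy} for $i$ if fewer than $|P(B)|$ agents other than $i$ lie in or below $B$. The \emph{band of $i$} is the highest active band that is full or roomy for her.

Such a band exists. If none of the lowest $w^2$ active bands is full, then the other agents leave at least $w^2$ units of capacity unused below the highest active band. Fewer than $w^2$ of them lie in that band, so it is roomy. For the rest of the definition, let $B$ be the band of $i$.

\runin{The Gate of an Agent.}
Let $v_j$ be the number of the gate of $B$ that contains agent $j$, or $0$ if there is none. The vector $v_{-i}$ is light, since the view of $i$ fits. The \emph{gate of $i$} is gate $\gamma_i(v_{-i})$ of $B$, where $\gamma_i$ comes from Proposition~\ref{prop:hats}. We denote its two heights by $t_i$ and $t_i+1$.

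\runin{The Reserve.}
Let $U$ consist of $i$ and the other agents in or below $B$. Let $Q$ be empty if $B$ is roomy for $i$, and otherwise let $Q$ be the set of other agents in $B$. Let $S=U\setminus Q$. In both cases $|S|\leq|P(B)|+1$. Let $P=P(B)$ if $|S|\leq|P(B)|$, and let $P=P(B)\cup\{f_B\}$ otherwise. Number $P$ from $0$ to $|P|-1$ in a fixed order. Write $\rk_T(j)$ for the position of agent $j$ in a set $T$ of agents ordered by index. Agent $i$ is offered the facility of $P$ with number
\begin{equation}\label{eq:reserve}
 \Bigl(\rk_S(i)+\sum_{j\in Q}\rk_U(j)\Bigr) \bmod |P| .
\end{equation}
We call it her \emph{reserve}. It lies below her gate.

\runin{Seats.}
In each cell $C$ of the window, number the facilities from $1$ to $\capa(C)$ and call them \emph{seats}. Besides her reserve, agent $i$ is offered the following.
\begin{itemize}
\item If $C$ has height $t_i+1$ and holds fewer than $\capa(C)$ other agents, she is offered the last seat of $C$.
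\item If $C$ has height at least $t_i+2$, imagine that $i$ lies in $C$. Every other agent $j$ in $C$ then has a fitting view, so $t_j$ is defined. Let $s$ be the number of agents $j<i$ in $C$ for which the height of $C$ is at least $t_j+2$. If $s<\capa(C)$, agent $i$ is offered seat $s+1$ of $C$.
\end{itemize}
None of these definitions uses the report of $i$.

\subsection{The Picks of the Agents in a Window}

Let $i$ have a fitting view and lie in a cell $C$ of the window of $z$. We call her \emph{low} if $C$ is below her gate, \emph{critical} if $C$ is in her gate, and \emph{high} if $C$ is above her gate. By Proposition~\ref{prop:hats}, among agents with the same band, each gate contains at most one critical agent. If $i$ is high, then the seat of $C$ that she may be offered is her position among the high agents in $C$.

\begin{lemma}\label{l:picks}
A low agent picks her reserve. A high agent who is offered a seat in her own cell picks it. A critical agent $i$ picks a facility of the window. If the block fits, this facility is her reserve or the last seat of a cell of height $t_i+1$.
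\end{lemma}

\begin{proof}
Everything in $M_i$ other than the reserve has height at least $t_i+1$. Indeed, outer facilities and those of other windows have height above $H$, and $H\geq t_i+2$. For a low agent, apply (\ref{eq:height}) with $t=t_i-1$. A high agent lies in a satellite, in which she is offered at most one facility, so she picks it if it is offered.

By (\ref{eq:height}) with $t=t_i+1$, a critical agent picks a facility of height at most $t_i+2\leq H$. If her height is $t_i$, then (\ref{eq:height}) with $t=t_i$ leaves only her reserve and the last seats at height $t_i+1$. If her height is $t_i+1$ and the block fits, she is offered the last seat of her own cell, and picks it.
\qed\end{proof}

\begin{lemma}\label{l:fits}
If the block fits, the agents in a window pick distinct facilities of that window.
\end{lemma}

\begin{proof}
Call an active band $B$ \emph{full} if all its cells are filled to capacity by the block, and \emph{roomy} if at most $|P(B)|$ agents lie in or below it. For an agent in or below $B$, the band is roomy for her exactly when it is roomy. For an agent outside $B$, it is full for her exactly when it is full. For an agent in $B$, it is never full for her.

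Let $B^*$ be the highest active band that is full or roomy. It exists by the same count as before. Call an agent \emph{inner} if she lies below $B^*$, or if she lies in $B^*$ and $B^*$ is roomy. There are at most $|P(B^*)|$ inner agents. By the observations above, every inner agent has band $B^*$. All of them compute the same sets $U$ and $Q$, and $S$ is the set of inner agents. By (\ref{eq:reserve}), their reserves are distinct members of $P(B^*)$.

Next we show that every other agent $i$ in the window is high. Suppose instead that she lies in or below her band $B$. If $B$ is roomy for her, then it is roomy, so it is not above $B^*$, and she is inner. If $B$ is full for her, then she lies below $B$ and $B$ is full, so again she is inner. Both cases are contradictions.

Thus all low and critical agents are inner, and all high agents lie in or above $B^*$. Since the block fits, the high agents in a cell pick its first seats, in order of index. By Lemma~\ref{l:picks}, every other pick is the reserve of an inner agent, which lies below $B^*$, or a last seat picked by a critical agent in her own gate of $B^*$. Each gate has at most one critical agent, so these last seats are distinct.

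Finally, suppose that a critical agent picks the last seat of a cell $C$. Then $C$ holds fewer than $\capa(C)$ other agents, and she is not high herself. So no high agent picks that seat.
\qed\end{proof}

Agents can have fitting views even when the block does not fit. The next lemma covers the case where there are several such agents in a window.

\begin{lemma}\label{l:overfull}
Suppose that a cell $C$ of a window holds $\capa(C)+1$ agents, and that their views fit. Then they pick distinct facilities. All of them, except possibly the one with the largest index, pick facilities of that window.
\end{lemma}

\begin{proof}
We call the agents in $C$ \emph{members}. Their views have the same number of agents in each cell. So they have the same band $B$, and agree on whether it is roomy. In particular, at most one member is critical.

We first show that if $C$ lies in or below $B$, then the members have distinct reserves. They compute the same $U$. If $B$ is roomy for them or $C$ is below $B$, they also compute the same $Q$, $S$, and $P$. Then $|S|\leq|P|$ gives the claim. Otherwise, let $Q^+$ be the set of all agents in $B$. Member $i$ has $Q=Q^+\setminus\{i\}$, so $|S|$ and $P$ are the same for all members. Moreover, $\rk_S(i)=\rk_U(i)-\rk_{Q^+}(i)+1$. The number of her reserve is therefore
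\[ \Bigl(1+\sum_{j\in Q^+}\rk_U(j)-\rk_{Q^+}(i)\Bigr)\bmod|P| . \]
These numbers are distinct, because $|Q^+|\leq w^2\leq|P|$.

The low members exist only if $C$ lies in or below $B$, so they pick distinct reserves. The first $\capa(C)$ high members pick distinct seats of $C$. If any member is high, then $C$ is above the porch of $B$, and contains no member's reserve.

At most one member remains. She is either the critical member or, if all members are high, the one with the largest index. She is offered no seat of $C$. The only facility of $P(B)\cup\{f_B\}$ in her menu is her own reserve. So her pick differs from the others. If she is critical, her pick lies in the window by Lemma~\ref{l:picks}.
\qed\end{proof}

\section{Menus for a Whole Block: The Proof of Theorem~\ref{thm:block}}
\label{s:block}

It remains to define the menu of an agent whose view does not fit. Such an agent is offered nothing in the windows. Near the centers she gets a few private facilities, and far from them she gets her options in the reference run.

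\subsection{Private Facilities}

\begin{lemma}\label{l:private}
There are pairwise disjoint sets $\Pi_1,\ldots,\Pi_k$ of outer facilities, all within distance $\Lambda$ of $K$, with the following property. For every $i$ and every center $z$, the set $\Pi_i$ contains four facilities that lie in different cells and are within distance $\Lambda$ of $z$.
\end{lemma}

\begin{proof}
Fix $z$, and consider the $4k+2w$ rings just above its window. They are nonempty by (P1). They correspond to consecutive intervals of values of $d(z,C)$, each of length at least $24\rho_H$. Every other window has diameter at most $3\rho_H$, so it meets at most two of these rings. Hence at least $4k$ of them meet no window. Choose one facility from each of $4k$ such rings, and call the resulting set $T_z$. Its members are within $\Lambda/3$ of $z$.

Take a maximal subfamily of pairwise disjoint sets $T_z$. Split each chosen set into $k$ quadruples, and let $\Pi_i$ be the union of the $i$-th quadruples. For every center $z$, the set $T_z$ meets some chosen set. All members of that set are within $\Lambda$ of $z$.
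\qed\end{proof}

\subsection{Menus When the Other Agents Do Not Fit}

Define $u_1=3\Lambda$ and $u_{i+1}=5^5(u_i+\ell_i)$. Note that $u_i$ and $A_i$ depend only on the agents before $i$.

Suppose that the view of $i$ does not fit. Its \emph{first offender} is the least $j$ such that the agents of $\{1,\ldots,j\}\setminus\{i\}$ do not fit. Let $A_j^{-i}$ be the set $A_j$ in the reference run with agent $i$ deleted. Let $Y_i$ consist of the two facilities that $j$ ranks highest in $A_j^{-i}$, together with all facilities in the cell of $j$, if she lies in one.

Consider the five annuli $\{f: R<d(f,K)\leq5R\}$, for $R\in\{u_i,5u_i,\ldots,5^4u_i\}$. A cell of a window meets none of them. Any other cell $C$ has $\diam(C)<d(C,K)/2$, and so meets at most two. Thus $Y_i$ meets at most four of the annuli. Let $R_i$ be the least $R$ whose annulus contains no member of $Y_i$. The menu of $i$ is
\[ M_i=(\Pi_i\setminus Y_i)\ \cup\ \{f\in A_i: d(f,K)>R_i\}. \]
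It does not depend on her report. The set $Y_i$ contains at most three of any four facilities in different cells. So by Lemma~\ref{l:private}, $M_i$ has a facility within $\Lambda$ of each center. Therefore,
\begin{equation}\label{eq:reach}
 d(x_i,p_i)\leq d(x_i,K)+\Lambda \qquad\mbox{and}\qquad d(p_i,K)\leq2d(x_i,K)+\Lambda .
\end{equation}

\begin{lemma}\label{l:types}
If the view of $i$ does not fit, then $d(x_i,p_i)\leq u_{i+1}$, and her pick is of one of three types:
\begin{itemize}
\item[(I)] $p_i\in\Pi_i\setminus Y_i$.
\item[(II)] Agent $i$ is outer, $p_i=h_i$, and $d(p_i,K)>R_i$.
\item[(III)] Agent $i$ is outer, $p_i\in A_i$, and $d(h_i,K)\leq R_i<d(p_i,K)\leq u_{i+1}$.
\end{itemize}
If the pick is of type (III) and agents $1,\ldots,i$ fit, then $p_i\notin Y_i$.
\end{lemma}

\begin{proof}
If $i$ lies in a window, then $d(x_i,K)\leq\Lambda$. By (\ref{eq:reach}), her cost is at most $2\Lambda$ and $d(p_i,K)\leq3\Lambda\leq R_i$. So her pick is of type (I).

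If $i$ is outer and $d(h_i,K)>R_i$, then $h_i\in M_i$. Her cost is at most $\ell_i$, and her pick is of type (I) or (II).

Otherwise, $i$ is outer and $d(x_i,K)\leq R_i+\ell_i$. Both bounds in (\ref{eq:reach}) are then at most $u_{i+1}$, and her pick is of type (I) or (III). If moreover agents $1,\ldots,i$ fit, then $x_i$ and $h_i$ lie in the same satellite by (\ref{eq:own}). Its diameter is less than $R_i/2$. Hence $d(x_i,K)\leq1.5R_i$ and $d(p_i,K)\leq3R_i+\Lambda\leq5R_i$. A pick of type (III) thus lies in the annulus that avoids $Y_i$.
\qed\end{proof}

The set $Y_i$ is meant to contain the outer picks of the agents whose views fit. The next lemma confirms this.

\begin{lemma}\label{l:avoid}
If the view of agent $a$ fits and the view of agent $i$ does not, then $p_a$ lies in a window or in $Y_i$.
\end{lemma}

\begin{proof}
The block does not fit, but it fits without $a$. So either $a$ is the only agent outside all cells, or her cell $C$ is the only one over capacity and holds $\capa(C)+1$ agents. In the second case, all agents in $C$ have fitting views, so $i$ is not one of them. The first offender $j$ in the view of $i$ is $a$ in the first case. In the second case, it is the agent in $C$ with the largest index.

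If $a=j$, then $p_a$ lies in a window or is her favorite in $A_j$. By Proposition~\ref{prop:delete}, that favorite is one of her top two in $A_j^{-i}$, and so belongs to $Y_i$.

Now let $a\neq j$. If $C$ lies in a window, then so does $p_a$, by Lemma~\ref{l:overfull}. Otherwise, agents $1,\ldots,a$ fit, so $h_a\in C$ by (\ref{eq:own}). Then $p_a=h_a\in Y_i$.
\qed\end{proof}

\subsection{Feasibility and Cost}

We can now prove Theorem~\ref{thm:block}. We use two facts about an agent $a$ whose view fits. If she is outer, then $p_a$ is $h_a$ or lies in a window, and her cost is at most $\ell_a$. If she lies in a window, her reserve there is within $3\rho_H$ of her. So her cost is at most $\Lambda$, and $d(p_a,K)\leq4.5\rho_H\leq\Lambda$.

\runin{Part (b).}
If the block fits, all views fit. Each outer agent picks $h_i$, which lies in her own cell by (\ref{eq:own}). Lemma~\ref{l:fits} covers the agents in the windows. This also proves part (a) for a block that fits.

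\runin{Part (a).}
Suppose that the block does not fit, and consider two different agents $a$ and $i$.

\smallskip\noindent{\em Case 1: both views fit.}
Then both agents lie in the only cell $C$ over capacity, which holds $\capa(C)+1$ agents. If $C$ lies in a window, apply Lemma~\ref{l:overfull}. Otherwise, say $a<i$. Agents $1,\ldots,a$ fit, so $p_a=h_a$ by (\ref{eq:own}). This is an outer facility that is not in $A_i$, so it is not in $M_i$.

\smallskip\noindent{\em Case 2: neither view fits.}
Say $a<i$. Picks of type (I) come from disjoint sets and lie within $\Lambda$ of $K$. Picks of the other types lie further than $3\Lambda$ from $K$. So we may assume that neither pick is of type (I). Then $p_i\in A_i$ and $d(p_i,K)>u_i\geq u_{a+1}$. By Lemma~\ref{l:types}, either $p_a=h_a\notin A_i$ or $d(p_a,K)\leq u_{a+1}$. In both cases $p_a\neq p_i$.

\smallskip\noindent{\em Case 3: the view of $a$ fits and the view of $i$ does not.}
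The pick $p_i$ is outer. If it is of type (I), then $p_i\neq p_a$ by Lemma~\ref{l:avoid}. So assume that $p_i\in A_i$ and $d(p_i,K)>R_i$.

If $a<i$, then $p_a$ lies in a window, or equals $h_a\notin A_i$, or is within $\Lambda$ of $K$. In each case it differs from $p_i$.

If $a>i$ and $p_i$ is of type (II), then $p_i=h_i\notin A_a$, so $p_i\notin M_a$. If $a>i$ and $p_i$ is of type (III), then agents $1,\ldots,i$ fit, because they belong to the view of $a$. So $p_i\notin Y_i$ by Lemma~\ref{l:types}, and Lemma~\ref{l:avoid} gives $p_i\neq p_a$.

\runin{Part (c).}
By Lemma~\ref{l:types} and the two facts above, every agent $i$ pays at most
\[ u_{i+1}\leq5^{5k}\Bigl(3\Lambda+\sum_j\ell_j\Bigr). \]
Restrict an optimal matching of the block into $F$ to the outer agents. Each window facility that it uses is within $\Lambda$ of a center, and that center has at least $4k$ outer facilities within $\Lambda$. So we can replace it by an unused outer facility at an extra cost of at most $2\Lambda$. The outer agents can thus be matched to outer facilities at cost at most $c+2k\Lambda$. Proposition~\ref{prop:residual} gives $\sum_j\ell_j\leq2^k(c+2k\Lambda)$, and part (c) follows. \qed

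\section{From Blocks to Instances: The Proof of Theorem~\ref{thm:main}}
\label{s:main}

\subsection{The Mechanism}

The mechanism works in \emph{epochs}. At the start of an epoch, let $D$ be the total cost of the agents served so far, according to their reports. For the first epoch, $D=0$. We build a layout from $F$ and $D$ by Proposition~\ref{prop:layout}, and treat the following blocks one at a time.

\begin{enumerate}
\item While the layout is not prepared, apply the first of the following operations that is possible, and recompute the centers and $H$.
\begin{enumerate}
\item If (P1) fails at some ring of some center, fuse all cells below that ring into a satellite.
\item If (P2) fails, call two windows adjacent when they share a cell. Fuse each connected group of windows, including groups of one, into a core. Set $r$ to $3w\rho_H$.
\end{enumerate}
\item Give each agent of the block her pick from the menus of Theorem~\ref{thm:block}.
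\item If the block fit, fuse each window into a core and, if there was a window, set $r$ to $3\rho_H$. If the block did not fit, start a new epoch.
\end{enumerate}

These operations keep the layout valid. In Step~1(a), the empty ring is not ring $0$, which contains the core. If its heights are $t+1$ and $t+2$, the fused cell has diameter at most $3\rho_t$. All other free facilities are at distance at least $25\rho_t-1.5\rho_t>6\rho_t$ from it, so it is a satellite. In Steps~1(b) and~3, each window has diameter at most $3\rho_H$, and there are at most $w$ windows.

Steps~1(a) and~1(b) reduce the number of cores, and no step of an epoch increases it. So Step~1 terminates, and these two operations are applied at most $w$ times per epoch in total.

The free facilities and the layout faced by a block depend only on the reports of earlier blocks. Thus every agent receives her favorite from a set that does not depend on her report. By Theorem~\ref{thm:block}(a), the outcome is a matching. The mechanism is therefore deterministic and strategyproof.

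\subsection{The Approximation Ratio}

\begin{lemma}\label{l:growth}
There is a $\Gamma=2^{O(w^4)}$ such that, throughout an epoch that starts at cost $D$, the value $\Lambda$ and the diameters of all cells and windows are at most $\Gamma D$.
\end{lemma}

\begin{proof}
If $D=0$, all cells are single points and there are no cores. So let $D>0$. Since $n/w\leq w^4$, the initial scale is $2^{O(w^4)}D$. It changes only in Steps~1(b) and~3, which we call \emph{expansions}. An epoch has at most $w+\lceil n/k\rceil\leq2w$ expansions. By (\ref{eq:H}), an expansion multiplies $r$ by $2^{O(w^3+we)}$. Here $e$ counts non-sparse bands in the window of one center, and the expansion fuses all of them into a core.

We bound the sum of the values $e$ over the epoch. Each band counted is of one of three kinds.
\begin{itemize}
\item It contains another core. That core is then merged with the core of the center, which happens at most $w$ times.
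\item It contains a satellite made in Step~1(a). There are at most $w$ such satellites, and each is fused only once.
\item It consists of satellites of the initial layout. These hold at least $w^2$ free facilities, and each of them is fused only once. So there are at most $n/w^2\leq w^3$ such bands.
\end{itemize}
The sum is thus at most $w^3+2w$, and all expansions together multiply $r$ by $2^{O(w^4)}$.

Finally, $H=O(w^4)$ at all times, by (\ref{eq:H}). So $\Lambda$, the diameter of a window, and the diameter of a cell made in Step~1(a) are all at most $2^{O(w^4)}r$.
\qed\end{proof}

\begin{lemma}\label{l:epoch}
There is a $\Gamma'=2^{O(w^4)}$ such that an epoch that starts at cost $D$ ends at total cost at most $\Gamma'(D+\OPT)$. If $D\geq\OPT$, then the epoch is the last one.
\end{lemma}

\begin{proof}
All blocks of the epoch fit, except possibly the last. By Theorem~\ref{thm:block}(b) and Lemma~\ref{l:growth}, an agent in a block that fits pays at most $\Gamma D$. So the total cost before a block that does not fit is at most $D+n\Gamma D$. By Proposition~\ref{prop:residual}, that block can be matched into $F$ at cost at most $\OPT+D+n\Gamma D$. Theorem~\ref{thm:block}(c) now gives the first claim, since $k=w^4$.

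Suppose that $D\geq\OPT$. By Proposition~\ref{prop:residual}, at the start of the epoch the set of all remaining agents can be matched into $F$ at cost at most $2D$. By Proposition~\ref{prop:layout}, this set fits. Step~1 preserves this property, since it only fuses cells. In particular, the next block fits. By Theorem~\ref{thm:block}(b), each of its agents picks a facility in the cell that contains her after Step~3. Each such cell loses as many agents as facilities, so the remaining agents still fit. By induction, every later block fits, and no new epoch starts.
\qed\end{proof}

By Lemma~\ref{l:epoch}, every epoch other than the last starts at a cost below $\OPT$, and so ends at a cost of at most $2\Gamma'\OPT$. Hence the last epoch starts at a cost of at most $2\Gamma'\OPT$. This also holds if it is the only epoch. The final cost is at most
\[ \Gamma'(2\Gamma'+1)\,\OPT=2^{O(w^4)}\,\OPT=2^{O(n^{4/5})}\,\OPT . \]
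This proves Theorem~\ref{thm:main}. \qed

\section{Discussion and Open Problems}

The main remaining question is whether a deterministic strategyproof mechanism can achieve a polynomial ratio. Our exponent balances three losses: $n/w$ for passing over bands that are not sparse, $w^3$ for each of the $n/k$ blocks, and $k$ for a block that does not fit. Thinner windows would lower the exponent. A polynomial ratio would also need a way to stop cascades in dense regions.

Our mechanism uses the distances between facilities to place its windows and to bound the cost of withholding a facility from an agent. It would be interesting to know whether a subexponential ratio is possible from rankings alone. By \cite{CHHHR26}, such a mechanism cannot be Pareto optimal. Finally, our parameter $n$ is the total capacity. When there are far more facilities than agents, we do not know whether the ratio can be made subexponential in the number of agents.

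\end{document}
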